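\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Go}{\mathbf{G}_0}
\newcommand{\Ko}{\mathbf{K}_0}
\newcommand{\Lo}{\mathbf{L}_0}
\newcommand{\Ho}{\mathbf{H}_0}
\newcommand{\Ao}{\mathbf{A}_0}
\newcommand{\SO}{\mathbf{SO}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Aq}{A_{\mathfrak{q}}(\lambda)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ind}{Ind}

\title[Square integrable harmonic forms]
{On square integrable harmonic forms\\ on flag domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

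\begin{document}

\begin{abstract}
We consider the problem, going back to Rawnsley, Schmid and Wolf, of
unitarizing the Dolbeault cohomology of a flag domain by square integrable
forms which are harmonic for the invariant indefinite metric. We show that
this is impossible in general, even for groups with a compact Cartan subgroup
and for arbitrarily negative line bundles. For a family of flag domains of the
orthogonal groups we determine exactly when such harmonic representatives exist.
\end{abstract}

\maketitle

\section*{Introduction}

This paper concerns harmonic forms on homogeneous complex manifolds with
noncompact isotropy. An elliptic adjoint orbit $D=\Go/\Lo$ of a real semisimple
Lie group is a flag domain, i.e.\ an open $\Go$-orbit in a complex flag
manifold. The Dolbeault cohomology of $D$ with values in a sufficiently
negative homogeneous line bundle lives in a single degree, where it realizes a
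Zuckerman module $\Aq$ (see \cite{Wo95}). This module is unitarizable, by an
algebraic theorem of Vogan \cite{Vo84}. When $\Lo$ is compact, its scalar
product is that of square integrable harmonic forms (see \cite{Sc76}).

When $\Lo$ is not compact, the invariant metric of $D$ is indefinite. Rawnsley,
Schmid and Wolf \cite{RSW83} proposed to define harmonicity by this metric, and
square integrability by an auxiliary positive one. The problem is then whether
every $\Ko$-finite cohomology class has a square integrable harmonic
representative, and whether these forms, modulo the radical of the invariant
Hermitian product, give the unitary representation. This was achieved in
\cite{RSW83} for a class of domains that fiber holomorphically over a maximal
compact subvariety. Barchini, Knapp and Zierau \cite{BKZ92} and Barchini
\cite{Ba93} constructed harmonic representatives in general, by an integral
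transform. Barchini and Zierau \cite{BZ98} obtained square integrability results
for these forms when $D$ is a symmetric space. We refer to \cite{Zi00} for a
survey, and to \cite{Vo08,BS14} for another approach, through cohomology with
compact supports.

We show that the problem has a negative answer. Our domains are
\[
D=\SO_0(p+2k,q)\big/\big(\mathbf{U}(k_1)\times\cdots\times\mathbf{U}(k_\ell)
\times\SO_0(p,q)\big),\qquad k=k_1+\cdots+k_\ell,
\]
with $k\geq1$, $p\geq q\geq 1$ and $p\geq2$. If $p=q$, then \emph{every square
integrable harmonic form is $\bar\partial$-exact}, for all line bundles in the
good range. Moreover, $\Aq$ is not even a subquotient of the $L^2$ kernel of the
invariant Laplacian (Theorem~\ref{thm:main}). For even $p=q$ the group is simple
and has a compact Cartan subgroup. If $p>q$, on the contrary, all $\Ko$-finite
classes have square integrable harmonic representatives
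(Theorem~\ref{thm:pos}).

For $k\geq2$ these domains are not symmetric. For $k=1$ they are, so that any
existence theorem for symmetric spaces must leave out the case $p=q$. We have
not checked whether the hypotheses of \cite{BZ98} do so, and no result of that
paper is used here.

In \S\ref{sec:1} we state the problem precisely, and we lift forms on $D$ to
tensor fields on an indefinite Stiefel manifold.

In \S\ref{sec:2} we bound the matrix coefficients of the nonunitary
representation on these fields. The argument adapts the majorization principle
of Herz \cite{He70}.

In \S\ref{sec:3} we express the leading term of a matrix coefficient by two
Radon transforms, which lower $(p,q)$ to $(p-1,q-1)$. The formula is modelled on
Langlands' lemma for induced representations (see \cite[Lemma 7.23]{Kn86}).
Transforms of this kind were used for functions on real hyperbolic spaces in
\cite{AFS12}.

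When $p=q$ this descent ends at the group $\SO_0(2k+1,1)$. In \S\ref{sec:4} we
prove that there the Casimir operator has no square integrable eigenvectors.
The applications to harmonic forms are in \S\ref{sec:5}.

\section{Flag domains, harmonic forms, Stiefel manifolds}\label{sec:1}

\subsection{Flag domains}
Let $\Go$ be a connected linear semisimple Lie group, $\Ko$ a maximal compact
subgroup, and $\mathfrak g_0=\mathfrak k_0\oplus\mathfrak p_0$ the Cartan
decomposition, with involution $\theta$. We drop the subscript $0$ to indicate
complexification. Fix $T\in\mathfrak k_0$, let $\Lo$ be its centralizer, and let
$\mathfrak u$ be the sum of the positive eigenspaces of $i\,\mathrm{ad}(T)$.
The parabolic subalgebra $\mathfrak q=\mathfrak l\oplus\mathfrak u$ defines an
invariant complex structure on $D=\Go/\Lo$, with antiholomorphic tangent space
$\mathfrak q/\mathfrak l$ at the base point. Set
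$s=\dim(\mathfrak u\cap\mathfrak k)$.

Let $\lambda$ be the differential of a unitary character of $\Lo$. We call it
\emph{dominant} if it has nonnegative product with all roots of $\mathfrak u$.
For the domains studied below this is the usual good range. Let
$\mathcal L_\lambda$ be the tensor product of the canonical bundle of $D$ and
of the homogeneous holomorphic line bundle defined by $\lambda$.

\begin{thm}[see \cite{VZ84,Wo95}]\label{thm:wong}
Let $\lambda$ be dominant. Then $\bar\partial$ has closed range on smooth
$\mathcal L_\lambda$-valued $(0,j)$-forms, and $H^j(D,\mathcal L_\lambda)=0$ for
$j\neq s$. The $\Ko$-finite vectors of $H^s(D,\mathcal L_\lambda)$ form the
nonzero irreducible admissible $(\mathfrak g,\Ko)$-module $\Aq$.\qed
\end{thm}

\subsection{Square integrable harmonic forms}
The Killing form $B$ gives $D$ an invariant Hermitian metric, in general
indefinite. Let $\bar\partial^*$ be the corresponding formal adjoint of
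$\bar\partial$ on $\mathcal L_\lambda$-valued $(0,*)$-forms. These two operators
are given by the coboundary of $\mathfrak u$ and the boundary of
$\bar{\mathfrak u}$. By Kostant's formula (see \cite{Ko61,HPR06}), there are
constants $c_1\neq0$ and $c_2$ with
\begin{equation}\label{eq:kostant}
\Box=\bar\partial\bar\partial^*+\bar\partial^*\bar\partial=c_1\Omega+c_2,
\end{equation}
where $\Omega$ is the Casimir operator of $\Go$.

Set $\mathfrak s_0=\mathfrak p_0\cap\mathfrak l_0^\perp$. By Mostow's
decomposition \cite{Mo55}, every point of $D$ is represented by an element
$\kappa\exp X$, with $\kappa\in\Ko$ and $X\in\mathfrak s_0$, which is unique
modulo $\Ko\cap\Lo$. The \emph{auxiliary metric} of \cite{RSW83} is obtained by
transporting, by these elements, the positive metric $-B(\,\cdot\,,\theta\,\cdot\,)$
from the base point. Square integrability always refers to this metric and to
the invariant measure of $D$.

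\begin{dfn}
We denote by $\mathcal N$ the Hilbert space of square integrable
$\mathcal L_\lambda$-valued $(0,*)$-forms with $\Box\omega=0$, and by
$\mathcal S^j\subset\mathcal N$ the closed subspace of the $(0,j)$-forms which
are (strongly) \emph{harmonic}, i.e.\ satisfy $\bar\partial\omega=0$ and
$\bar\partial^*\omega=0$. All equations are meant in the sense of currents.
\end{dfn}

The construction of \cite{RSW83} requires positive answers to two questions.
\begin{enumerate}
\item[(I)] Does each $\Ko$-finite class of $H^s(D,\mathcal L_\lambda)$ contain an
element of $\mathcal S^s$?
\item[(II)] Is $\Aq$ the Harish-Chandra module of the quotient of $\mathcal S^s$
by the radical of its invariant Hermitian product?
\end{enumerate}

\subsection{Negative and isotropic planes}
Fix integers $k\geq1$ and $p\geq q\geq1$, and set $r=2k$. Let $V=V_+\oplus V_-$
be an orthogonal sum of real vector spaces of dimensions $p+r$ and $q$, for a
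symmetric form $(\cdot,\cdot)$ which is positive on $V_+$ and negative on $V_-$.
From now on
\[
\Go=\SO_0(V),\qquad \Ko=\SO(V_+)\times\SO(V_-),
\]
and $\Omega$ is normalized by the trace form of $V$. On the complexified
exterior algebra $\Lambda V$ we use the Hermitian form $\ip{\cdot}{\cdot}$
induced by $-(\cdot,\cdot)$. Fix an orthonormal basis $w_1,\dots,w_q$ of $V_-$,
and set $\zeta=w_1\wedge\dots\wedge w_q$.

A $q$-plane which is negative definite or isotropic projects isomorphically
onto $V_-$, and is thereby oriented. We identify a negative $q$-plane with its
positive unit $q$-vector $\xi$.

Let $W\subset V$ be a subspace of signature $(m,q)$, with $m\geq q$, and let
$\xi$ be a negative $q$-plane in $W$. Changing the sign of $(\cdot,\cdot)$ on
$\xi$ gives a Euclidean norm $|\cdot|_\xi$ on $W$, and hence on $\Lambda W$.
Let $\mathcal B(W)$ be the cone of positive $q$-vectors of the isotropic
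$q$-planes of $W$. The function $\ip{\cdot}{\xi}$ is positive on it. If
$f_1,\dots,f_q$ is a positive orthonormal basis of $\xi$, the elements of
$\mathcal B(W)$ with $\ip{b}{\xi}=1$ are
\begin{equation}\label{eq:b}
b=(f_1+u_1)\wedge\dots\wedge(f_q+u_q),\qquad
u_1,\dots,u_q\ \text{orthonormal in}\ W\cap\xi^\perp.
\end{equation}
We denote by $\mu_\xi$ the $\mathbf O(W\cap\xi^\perp)$-invariant probability
measure on this set.

\begin{lem}\label{lem:lin}
Let $\xi,\xi'$ be negative $q$-planes in $W$. Then:
\begin{enumerate}
\item $|\alpha|_{\xi'}\leq2^q\ip{\xi}{\xi'}\,|\alpha|_\xi$ for all
$\alpha\in\Lambda W$.
\item $\ip{\xi}{\xi'}$ is a product of $q$ numbers of the form $(u,u')\geq1$,
with unit vectors $u\in W\cap\xi^\perp$ and $u'\in W\cap\xi'^\perp$.
\item $\int b\,d\mu_\xi(b)=\xi$.
\item $\int F\,d\mu_\xi=\int F\,d\mu_{\xi'}$ if $F$ is continuous on
$\mathcal B(W)$ and homogeneous of degree $1-m$.
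\end{enumerate}
\end{lem}

\begin{proof}
By the Cartan decomposition $\xi'=a\xi$, where $a$ is a product of hyperbolic
rotations, by angles $h_1,\dots,h_q\geq0$, in orthogonal planes each spanned by
a vector of $\xi$ and one of $\xi^\perp$. Hence $\ip{\xi}{\xi'}=\prod\cosh h_i$
and $|\alpha|_{\xi'}=|a^{-1}\alpha|_\xi\leq e^{\sum h_i}|\alpha|_\xi$. This
gives (1) and (2). We get (3) by expanding \eqref{eq:b}, since $\mathbf O(m)$
has no nonzero invariants in $\Lambda^j\R^m$ for $j>0$.

The stabilizer of an isotropic $q$-plane is a parabolic subgroup. Its factor
$\mathbf{GL}(q,\R)$ acts on the nilradical
$\Lambda^2\R^q\oplus(\R^q\otimes\R^{m-q})$ with determinant $\det^{m-1}$. Thus
the functions of degree $1-m$ are the densities on the manifold of isotropic
$q$-planes, and (4) is the invariance of their integral.
\end{proof}

\subsection{Stiefel manifolds}
Let $M=M_{p,q}$ be the manifold of the frames $x=(x_1,\dots,x_r)\in V^r$ with
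$(x_i,x_j)=\delta_{ij}$. These equations and the Lebesgue measure of $V^r$
define an invariant (Leray) measure $dx$ on $M$. Fix a frame $o$ in $V_+$. Then
$M=\Go/\Ho$, with $\Ho=\SO_0(p,q)$. The space
$\mathfrak s_0=\mathfrak p_0\cap\mathfrak h_0^\perp$ consists of the elements of
$\mathfrak p_0$ that vanish on $V_+\cap o^\perp$.

For $x\in M$, the space $W_x=x^\perp$ has signature $(p,q)$, and
$W_x^+=W_x\cap V_+$ has dimension $p$. Let $\xi_x$ be the negative $q$-plane
orthogonal to $W_x^+$ in $W_x$. We write $|\cdot|_x$ for $|\cdot|_{\xi_x}$.
Let $Z=Z(x)$ be the $q\times r$ matrix with entries $\ip{x_j}{w_i}$, and set
\[
\Delta(x)=\Delta(Z)=\det(I+Z^{T}Z)^{1/2}=\det(I+ZZ^{T})^{1/2}.
\]

\begin{lem}\label{lem:st}
With this notation:
\begin{enumerate}
\item $\ip{\alpha}{\zeta}=\Delta(x)\ip{\alpha}{\xi_x}$ for all
$\alpha\in\Lambda^qW_x$.
\item $\SO(V_+)$ is transitive on the fibers of $x\mapsto Z(x)$, and the image of
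$dx$ is a constant multiple of $\Delta(Z)^{p-1}dZ$.
\item If $g\in\Ko\exp\mathfrak s_0$, then $\xi_{go}=g\zeta$.
\item $\ip{\xi_x}{g\xi_{g^{-1}x}}\leq\|g\|^q$ for $g\in\Go$, where $\|g\|$ is
the operator norm on $(V,|\cdot|_\zeta)$.
\end{enumerate}
\end{lem}

\begin{proof}
The orthogonal projections of the $w_i$ to $W_x$ are orthogonal to $W_x^+$, and
their Gram matrix for $\ip{\cdot}{\cdot}$ is $I+ZZ^T$. Hence the projection of
$\zeta$ to $\Lambda^qW_x$ is $\Delta(x)\xi_x$, which is (1).
The fiber over $Z$ is the set of $r$-tuples in $V_+$ with Gram matrix
$S=I+Z^TZ$. It is one orbit, as $p\geq1$. The linear substitution by $S^{1/2}$
shows that its Leray measure is proportional to $(\det S)^{(p-1)/2}$. This
proves (2). For (3), note that $gW_o^+\subset V_+$, so that $gW_o^+=W_{go}^+$.
Finally, (4) follows from Lemma~\ref{lem:lin}(2), since $W_x^+\subset V_+$ and
$gW^+_{g^{-1}x}\subset gV_+$.
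\end{proof}

If $Z$ is obtained by adding a row $c\in\R^r$ to a matrix $Z'$, and
$S=I+Z'^TZ'$, then $\Delta(Z)^2=\Delta(Z')^2(1+cS^{-1}c^T)$. Therefore
\begin{equation}\label{eq:row}
\int_{\R^r}\Delta(Z)^{1-p-r}dc=\gamma_p\,\Delta(Z')^{2-p-r},\qquad
\gamma_p=\int_{\R^r}(1+|c|^2)^{\frac{1-p-r}{2}}dc,
\end{equation}
and $\gamma_p$ is finite if and only if $p\geq2$.

\begin{dfn}
Let $E$ be the homogeneous bundle on $M$ with fibers
$E_x=(\Lambda W_x)^{\otimes k}$, normed by $|\cdot|_x$. We denote by
$\HH=\HH_{p,q}$ the Hilbert space of its square integrable sections, and we set
\[
(g\omega)(x)=g\cdot\omega(g^{-1}x),\qquad
\ip{\omega}{\eta}=\int_M\ip{\omega(x)}{\eta(x)}\,dx .
\]
\end{dfn}

By Lemmas \ref{lem:lin}(1) and \ref{lem:st}(4), this is a continuous
representation of $\Go$. It is unitary on $\Ko$. The indefinite form
$\ip{\cdot}{\cdot}$ is $\Go$-invariant and identifies $\HH$ with its antidual.

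The Fr\'echet space $\HH^\infty$ of smooth vectors consists of the smooth
sections $\omega$ with $U\omega\in\HH$ for all $U$ in the enveloping algebra
$\mathcal U(\mathfrak g)$. The compactly supported ones are dense in it. Indeed,
$\omega\in\HH^\infty$ is a limit of convolutions $F*\omega$, with
$F\in\mathcal C_c^\infty(\Go)$, and each operator $F*$ maps $\HH$ continuously
to $\HH^\infty$ and preserves compactness of supports. Set
\[
\omega^*(x)=\sup_{\kappa\in\Ko}|\omega(\kappa x)|_{\kappa x},\qquad
\|\omega\|_*=\|\omega^*\|_{L^2(M)}.
\]
Applying the Sobolev inequality of $\Ko$ to $\kappa\mapsto(\kappa\omega)(x)$,
and integrating in $x$, we see that $\|\cdot\|_*$ is a continuous norm on
$\HH^\infty$.

\begin{dfn}
Let $p\geq2$. A flag domain $D=\Go/\Lo$ is \emph{of type $(k,p,q)$} if its
defining element $T$ is zero on $W_o$ and invertible on the span of $o$. Then
$\Lo=\mathbf U(k_1)\times\dots\times\mathbf U(k_\ell)\times\Ho$, with
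$\sum k_i=k$.
\end{dfn}

\begin{lem}\label{lem:lift}
If $D$ is of type $(k,p,q)$, the representation on square integrable
$\mathcal L_\lambda$-valued $(0,*)$-forms is isomorphic to a closed
subrepresentation of a finite sum $\HH^{\oplus d}$.
\end{lem}

\begin{proof}
The projection $M\to D$ has compact fibers, and the two meanings of
$\mathfrak s_0$ agree. The characters of $\Lo$ are trivial on the connected
semisimple group $\Ho$. As an $\Ho$-module, $\mathfrak u$ is the sum of a trivial
module and of $k$ copies of $W_o\otimes\CC$. Hence the bundle of forms pulls back
to $E^{\oplus d}$. By Lemma~\ref{lem:st}(3), the norm of $E$, like the auxiliary
one, is transported from $o$ by $\Ko\exp\mathfrak s_0$. The two norms are
therefore uniformly equivalent.
\end{proof}

\section{A bound for the matrix coefficients}\label{sec:2}

Fix orthonormal vectors $v_1,\dots,v_q\in W_o^+$. Let $a(t_1,\dots,t_q)$ multiply
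$w_i\pm v_i$ by $e^{\pm t_i}$ and fix the vectors orthogonal to all $v_i,w_i$.
These elements form a subgroup $\Ao$, which is the Abelian Iwasawa factor of both
$\Ho$ and $\Go$. We write $a_t=a(t,0,\dots,0)$. The letter $C$ stands for
constants depending only on $k,p,q$.

\subsection{A test function}
For $g\in\Go$ and $x\in M$ we set
\[
\psi(x)=\Delta(x)^{1-p-k},\qquad
J_g(x)=\ip{\xi_x}{g\xi_{g^{-1}x}}^k,\qquad
\varphi(g)=\int_{\mathcal B(V)}\ip{b}{g\zeta}^{1-p-k}d\mu_\zeta(b).
\]

\begin{lem}\label{lem:test}
We have
\begin{equation}\label{eq:test}
\int_{\Ko}J_g(\kappa x)\,\psi(g^{-1}\kappa x)\,d\kappa\leq\varphi(g)\,\psi(x).
\end{equation}
If $p\geq2$, then $\varphi(a_t)\leq Ce^{-k|t|}$.
\end{lem}

\begin{proof}
Put $y=g^{-1}x$. Both $\xi_x$ and $\xi'=g\xi_y$ are negative planes of $W_x$.
By Lemma~\ref{lem:st}(1), $\ip{b}{g\zeta}=\Delta(y)$ on the support of
$\mu_{\xi'}$. Using Jensen's inequality and parts (3) and (4) of
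Lemma~\ref{lem:lin}, we get
\[
J_g(x)\psi(y)\leq\int_{\mathcal B(W_x)}\ip{b}{\xi_x}^k\ip{b}{g\zeta}^{1-p-k}
d\mu_{\xi'}
=\int_{\mathcal B(W_x)}\ip{b}{g\zeta}^{1-p-k}d\mu_{\xi_x}.
\]
Replacing $x$ by $\kappa x$ replaces $b$ by $\kappa b$ in the last integrand.
Here $\ip{b}{\zeta}=\Delta(x)$, and $\Ko$ is transitive on the support of
$\mu_\zeta$ in $\mathcal B(V)$. Averaging over $\Ko$ thus gives \eqref{eq:test}.

Next we apply Lemma~\ref{lem:lin}(4), with $W=V$, to the function
$\ip{b}{g\zeta}^{1-p-k}\ip{b}{\zeta}^{-k}$. It yields
$\varphi(g)=\int\ip{gb}{\zeta}^{-k}d\mu_\zeta$. By \eqref{eq:b},
\[
\varphi(a_t)=\int\big(\cosh t+(u,v_1)\sinh t\big)^{-k}du,
\]
where $du$ is the invariant probability measure on the unit sphere of $V_+$.
This is even in $t$, and for $t\geq0$ it is at most
\[
Ce^{-kt}\int_{-1}^1(1+\tau)^{-k}(1-\tau^2)^{k+\frac{p-3}{2}}d\tau .
\]
The last integral is finite for $p\geq2$.
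\end{proof}

\subsection{The estimate}
\begin{prop}\label{prop:bound}
Let $p\geq2$. Then
\[
|\ip{a_t\omega}{\eta}|\leq Ce^{-kt}\|\omega\|_*\|\eta\|_*,\qquad
\forall\,\omega,\eta\in\HH^\infty,\quad\forall\,t\geq0 .
\]
\end{prop}

\begin{proof}
By Lemma~\ref{lem:lin}(1) and the Cauchy--Schwarz inequality,
\begin{align*}
|\ip{g\omega}{\eta}|^2
&\leq C\Big(\int_M J_g(x)\,\omega^*(g^{-1}x)\,\eta^*(x)\,dx\Big)^2\\
&\leq C\int_M J_g(x)\frac{\psi(g^{-1}x)}{\psi(x)}\,\eta^*(x)^2dx
\int_M J_{g^{-1}}(y)\frac{\psi(gy)}{\psi(y)}\,\omega^*(y)^2dy,
\end{align*}
where we used $J_g(gy)=J_{g^{-1}}(y)$. The functions $\psi,\omega^*,\eta^*$ are
$\Ko$-invariant. By \eqref{eq:test}, the right hand side is at most
$C\varphi(g)\varphi(g^{-1})\|\omega\|_*^2\|\eta\|_*^2$. It remains to take
$g=a_t$.
\end{proof}

\section{Radon transforms}\label{sec:3}

In this section $p\geq q\geq2$. Let $V'=\{v_1,w_1\}^\perp$, with
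$\zeta'=w_2\wedge\dots\wedge w_q$. We mark with a prime the objects attached to
$V'$, so that $M'=M_{p-1,q-1}$ and $\HH'=\HH_{p-1,q-1}$. For $y\in M'$ the
symbols $W_y$, $\xi_y$, $|\cdot|_y$ refer to $V'$.

\subsection{Definition and continuity}
Set $e_\pm=w_1\pm v_1$. Let $\pi:\Lambda V\to\Lambda V'$ be induced by the
orthogonal projection, let $\iota_\pm$ be the contraction with
$\ip{\cdot}{e_\pm}$, and set $\varrho_\pm=\pi\circ\iota_\pm$. Thus
\begin{equation}\label{eq:adj}
\ip{\varrho_\pm\alpha}{\beta}=\ip{\alpha}{e_\pm\wedge\beta},\qquad
\alpha\in\Lambda V,\quad\beta\in\Lambda V'.
\end{equation}
For $y\in M'$ and $c\in\R^r$, the frame $y+ce_\pm=(y_j+c_je_\pm)_{j}$ belongs to
$M$. Its matrix $Z$ is obtained by adding the row $c$ to $Z(y)$.

\begin{lem}\label{lem:rho}
If $x=y+ce_\pm$, then $\varrho_\pm$ maps $\Lambda W_x$ into $\Lambda W_y$, and
\[
|\varrho_\pm\alpha|_y\leq2^q\,\frac{\Delta(y)}{\Delta(x)}\,|\alpha|_x,\qquad
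\forall\alpha\in\Lambda W_x .
\]
\end{lem}

\begin{proof}
We omit the sign. The isotropic vector $e$ lies in $W_x$. Its components in
$\xi_x$ and in $W_x^+$ have the same length $\delta>0$, so that $\iota$ has norm
$\sqrt2\,\delta$ on $\Lambda W_x$. It takes values in the exterior algebra of
\[
W_x\cap e^\perp=(\xi_x\cap e^\perp)\oplus(W_x^+\cap e^\perp)\oplus\R e,
\]
and this sum is orthogonal for $|\cdot|_x$. The projection $\pi$ kills $e$ and
maps the sum of the first two terms isometrically onto $W_y$. Let $\tilde\xi$ be
the negative plane $\pi(\xi_x\cap e^\perp)$. Then
\[
|\varrho\alpha|_{\tilde\xi}\leq\sqrt2\,\delta\,|\alpha|_x,\qquad
\varrho\xi_x=\pm\delta\tilde\xi .
\]
Lemma~\ref{lem:lin}(1) gives
$|\varrho\alpha|_y\leq2^q|\ip{\varrho\xi_x}{\xi_y}|\,|\alpha|_x$. Since
$e\wedge\xi_y\in\Lambda^qW_x$, by \eqref{eq:adj} and Lemma~\ref{lem:st}(1) we have
\[
\ip{\varrho\xi_x}{\xi_y}=\ip{\xi_x}{e\wedge\xi_y}
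=\frac{\ip{w_1\wedge\zeta'}{e\wedge\xi_y}}{\Delta(x)}=\frac{\Delta(y)}{\Delta(x)}.
\qedhere
\]
\end{proof}

\begin{dfn}
For a compactly supported smooth section $\omega$ of $E$ we define the compactly
supported smooth sections $R_\pm\omega$ of $E'$ by
\[
R_\pm\omega(y)=\int_{\R^r}\varrho_\pm^{\otimes k}\,\omega(y+ce_\pm)\,dc .
\]
\end{dfn}

\begin{prop}\label{prop:R}
The maps $R_\pm$ extend to continuous $\Go'$-equivariant maps
$\HH^\infty\to\HH'^\infty$. There are constants $c_\pm$ such that
$R_\pm\Omega=(\Omega'+c_\pm)R_\pm$.
\end{prop}

\begin{proof}
Again we omit the sign. By Lemma~\ref{lem:st}(2), $\omega^*$ is a function of $Z$
alone. Let $Z'=Z(y)$ and $Z=Z(y+ce)$. Since $2k=r$, Lemma~\ref{lem:rho}, the
Cauchy--Schwarz inequality and \eqref{eq:row} give
\begin{align*}
|R\omega(y)|_y^2
&\leq C\Delta(Z')^{r}\int\Delta(Z)^{1-p-r}dc\int\omega^*(Z)^2\Delta(Z)^{p-1}dc\\
&=C\gamma_p\,\Delta(Z')^{2-p}\int\omega^*(Z)^2\Delta(Z)^{p-1}dc .
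\end{align*}
The image of $dy$ is proportional to $\Delta(Z')^{p-2}dZ'$. Integrating, we get
$\|R\omega\|\leq C\|\omega\|_*$. Clearly $R$ commutes with $\Go'$, and hence
$\|UR\omega\|\leq C\|U\omega\|_*$ for all $U\in\mathcal U(\mathfrak g')$. The
first assertion follows by density.

Let $\mathbf N$ be the unipotent radical of the stabilizer of $\R e$. Its
elements fix $e$ and act trivially on $e^\perp/\R e$. Thus they do not change
$\varrho\alpha$, and they act on each affine space $y+\R^re$ by translations.
Hence $R(X\omega)=0$ for $X$ in the complexified Lie algebra $\mathfrak n$ of
$\mathbf N$. A change of variables gives
$R_\pm(a_t\omega)=e^{\pm kt}R_\pm\omega$. Modulo
$\mathfrak n\,\mathcal U(\mathfrak g)$, the difference $\Omega-\Omega'$ is a
polynomial in the generator of $a_t$. This proves the second assertion.
\end{proof}

\subsection{The leading term of a matrix coefficient}
\begin{prop}\label{prop:lim}
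There is a constant $C_0>0$ such that
\begin{equation}\label{eq:lim}
\lim_{t\to+\infty}e^{kt}\ip{a_t\omega}{\eta}=C_0\ip{R_-\omega}{R_+\eta},\qquad
\forall\,\omega,\eta\in\HH^\infty .
\end{equation}
\end{prop}

\begin{proof}
By Propositions \ref{prop:bound} and \ref{prop:R}, the forms
$e^{kt}\ip{a_t\omega}{\eta}$, for $t\geq0$, are equicontinuous on $\HH^\infty$,
and the right hand side is continuous. So we may assume that $\omega$ and $\eta$
have compact supports.

Write $x=z+ce_++c'e_-$, with $z\in V'^{\,r}$ and rows $c,c'\in\R^r$. Then $x\in M$
if and only if $z$ has Gram matrix $S=I+2(c^Tc'+c'^Tc)$. Where $S$ is positive,
we have $z=yS^{1/2}$ with $y\in M'$, and $dx=j(S)\,dy\,dc\,dc'$ for a positive
continuous function $j$. Put $c'=e^{-t}c''$, so that
\[
x=yS^{1/2}+ce_++e^{-t}c''e_-,\qquad a_{-t}x=yS^{1/2}+e^{-t}ce_++c''e_- .
\]
On the support of $\ip{a_t\cdot\omega(a_{-t}x)}{\eta(x)}$ the variables $z,c,c''$
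are bounded independently of $t$. Hence $S=I+O(e^{-t})$ there, and for large $t$
also $y$ stays in a fixed compact set.

Splitting $\Lambda V$ into the eigenspaces of $a_t$, and using
$\ip{e_+}{e_-}=2$, we find
\[
\ip{a_t\alpha}{\beta}=\tfrac12e^{t}\ip{\varrho_-\alpha}{\varrho_+\beta}+O(1),
\qquad\alpha,\beta\in\Lambda V .
\]
The $k$ tensor factors contribute $e^{kt}$, while $dc'=e^{-2kt}dc''$. By dominated
convergence the limit in \eqref{eq:lim} equals
\[
2^{-k}j(I)\iiint\big\langle\varrho_-^{\otimes k}\omega(y+c''e_-),\,
\varrho_+^{\otimes k}\eta(y+ce_+)\big\rangle\,dy\,dc\,dc'' .\qedhere
\]
\end{proof}

\section{Eigenvectors of the Casimir operator}\label{sec:4}

\subsection{Real rank one}
\begin{prop}\label{prop:one}
The Casimir operator has no nonzero eigenvector in $\HH_{1,1}^\infty$.
\end{prop}

\begin{proof}
Here $\Go=\SO_0(2k+1,1)$, $\Ho=\Ao$, and $W_o$ is spanned by $e_\pm=w_1\pm v_1$.
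Let $\mathbf P_\pm=\SO(r)\Ao\mathbf N_\pm$ be the stabilizers of the lines
$\R e_\pm$. The two isotropic lines of $W_x$ are orthogonal for $|\cdot|_x$.
Hence $E$ is an orthogonal sum of homogeneous line bundles $E_j$, with
$|j|\leq k$. The sections of $E_j$ are the functions on $\Go$ with
$\omega(ga_t)=e^{-jt}\omega(g)$. Up to a constant factor, their norm at $go$ is
\begin{equation}\label{eq:h}
|\omega(g)|\,h(g)^j,\qquad\text{where}\quad
h(g)=\ip{ge_+}{\xi_{go}}=\frac{\ip{ge_+}{w_1}}{\Delta(go)} .
\end{equation}
The reflection in $v_1$ exchanges $E_j$ and $E_{-j}$. It is therefore enough to
prove, by induction on $j=0,\dots,k$, that $L^2(M,E_j)$ contains no nonzero
smooth eigenvector.

Let $j=0$. The space $L^2(\Go/\Ao)$ is a Hilbert sum of unitary representations
$\Ind_{\SO(r)\Ao}^{\Go}(\sigma)$, with $\sigma$ an irreducible representation of
$\SO(r)$. Since $\Go/\SO(r)\Ao$ is an open orbit of full measure in
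$\Go/\mathbf P_+\times\Go/\mathbf P_-$, we have
\[
\Ind_{\SO(r)\Ao}^{\Go}(\sigma)\simeq
\Ind_{\mathbf P_+}^{\Go}(\sigma)\otimes\Ind_{\mathbf P_-}^{\Go}(1).
\]
The $\Ko$-finite coefficients of each of these two unitary principal series are
$O((1+t)e^{-kt})$ on $\Ko a_t\Ko$, while the radial density of Haar measure is
$\sinh^{2k}t$. So the diagonal coefficient of a product of $\Ko$-finite vectors
is in $L^2(\Go)$. By Godement's theorem \cite[13.8.6]{Di77}, the cyclic
subrepresentation generated by such a product embeds into $L^2(\Go)$. These
subrepresentations span a dense subspace. A nonzero smooth eigenvector would thus
project onto a nonzero eigenvector of $\Omega$ in $L^2(\Go)$. There is none.
Indeed, the Plancherel measure of $\SO_0(2k+1,1)$ is carried by the unitary
principal series and is absolutely continuous in their real parameter
(see \cite{HC76}), while $\Omega$ acts by a nonconstant polynomial in this
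parameter.

Let now $1\leq j\leq k$, and let $\omega$ be a smooth eigenvector in
$L^2(M,E_j)$. Right translations by $\SO(r)$ are unitary and commute with $\Go$.
We may thus assume that $\omega$ lies in one isotypic component for them, on
which $\mathfrak{so}(r)$ acts by bounded operators. Write $\partial_Y$ for the
right derivative along $Y\in\mathfrak g_0$, and fix $Y$ in the Lie algebra of
$\mathbf N_+$. Then $\partial_Y\omega$ is a section of $E_{j-1}$ and an
eigenfunction of $\Omega$. We claim that it is a smooth vector of
$L^2(M,E_{j-1})$.

It suffices to estimate it at the points $g=\kappa\exp X$, with
$X\in\mathfrak s_0$, where $h(g)=1$. We norm $\mathfrak g_0$ by
$-B(\,\cdot\,,\theta\,\cdot\,)$. Let $\tau$ be the conjugation by the map which is
$-1$ on $W_o$ and $1$ on $W_o^\perp$. It is an isometry of $\mathfrak g_0$, with
fixed subalgebra $\mathfrak{so}(r)\oplus\mathfrak a_0$, and it anticommutes with
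the symmetric operator $\mathrm{ad}(X)$. Let $Y^+$ be the component of $Y$ in the
sum of the positive eigenspaces of $\mathrm{ad}(X)$, and set
\[
Y_2=Y^++\tau Y^+,\qquad Y_1=Y-Y_2 .
\]
Then $Y_2\in\mathfrak{so}(r)\oplus\mathfrak a_0$ and $|Y_2|\leq2|Y|$. Moreover,
$Y_1$ lies in the sum of the nonpositive eigenspaces, so that
$|\mathrm{Ad}(g)Y_1|\leq2|Y|$. Since
$\partial_{Y_1}\omega(g)=-\big((\mathrm{Ad}(g)Y_1)\omega\big)(g)$, we obtain
\[
|\partial_Y\omega(g)|\leq C|Y|\Big(|\omega(g)|+{\sum}_i|(X_i\omega)(g)|
+{\sum}_i|\partial_{T_i}\omega(g)|\Big),
\]
for orthonormal bases $(X_i)$ of $\mathfrak g_0$ and $(T_i)$ of
$\mathfrak{so}(r)$. Hence $\partial_Y\omega$ is square integrable. The same
applies to $U\partial_Y\omega=\partial_YU\omega$ for
$U\in\mathcal U(\mathfrak g)$, and the claim follows.

By induction $\partial_Y\omega=0$ for all such $Y$, i.e.\ $\omega$ is right
$\mathbf N_+$-invariant. By the Iwasawa decomposition
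$M\simeq\Ko\times\mathbf N_+$, with the product of the Haar measures. The
equation $no=o+ce_+$ identifies $n\in\mathbf N_+$ with $c\in\R^{2k}$, and
\eqref{eq:h} gives $h(\kappa n)=(1+|c|^2)^{-1/2}$. So $\|\omega\|^2$ is a positive
multiple of
\[
\int_{\Ko}|\omega(\kappa)|^2d\kappa\int_{\R^{2k}}(1+|c|^2)^{-j}dc .
\]
The second integral diverges, because $j\leq k$. Hence $\omega=0$.
\end{proof}

\subsection{Arbitrary real rank}
\begin{thm}\label{thm:van}
Let $p=q=n\geq2$ and $\omega,\eta\in\HH^\infty$. If $\omega$ is an eigenvector of
$\Omega$, then the following iterated limit exists and vanishes:
\begin{equation}\label{eq:van}
\lim_{t_{n-1}\to+\infty}\cdots\lim_{t_1\to+\infty}
e^{k(t_1+\dots+t_{n-1})}\ip{a(t_1,\dots,t_{n-1},0)\,\omega}{\eta}=0 .
\end{equation}
\end{thm}

\begin{proof}
Write $a(t_1,\dots,t_{n-1},0)=a_{t_1}a'$, with $a'\in\Go'$. By Propositions
\ref{prop:R} and \ref{prop:lim}, $e^{kt_1}\ip{a_{t_1}a'\omega}{\eta}$ tends to
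$C_0\ip{a'R_-\omega}{R_+\eta}$. Here $R_-\omega$ and $R_+\eta$ are smooth vectors
of $\HH_{n-1,n-1}$, and $R_-\omega$ lies in an eigenspace of $\Omega'$. After
$n-1$ steps we find that the limit is a multiple of $\ip{\omega_1}{\eta_1}$, where
$\omega_1\in\HH_{1,1}^\infty$ lies in an eigenspace of the Casimir operator.
By Proposition~\ref{prop:one}, $\omega_1=0$.
\end{proof}

\section{Harmonic representatives of Dolbeault classes}\label{sec:5}

Let $D$ be a flag domain of type $(k,p,q)$, and let $\lambda$ be dominant. Let
$\mathbf P_0=\mathbf M_0\Ao\mathbf N_0$ be the minimal parabolic subgroup of $\Go$
given by the chamber $t_1>\dots>t_q>0$. In the coordinates $t_i$, the half sums
$\rho$ and $\nu$ of the positive restricted roots of $\Go$ and of $\Lo$ are
\begin{equation}\label{eq:rho}
\rho_i=\frac{p+q}{2}+k-i,\qquad\nu_i=\frac{p+q}{2}-i,\qquad1\leq i\leq q .
\end{equation}
By \cite[Theorem 6.16]{VZ84}, $\Aq$ is a quotient of the principal series
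$\Ind_{\mathbf P_0}^{\Go}(\sigma\otimes e^\nu)$, for an irreducible representation
$\sigma$ of the compact group $\mathbf M_0$. Induction is normalized.

\subsection{The case \texorpdfstring{$p=q$}{p=q}}
\begin{lem}\label{lem:lang}
Let $p=q=n\geq2$. Then $\Aq$ has a $\Ko$-finite matrix coefficient $\Phi$ such that
\[
e^{k(t_1+\dots+t_{n-1})}\,\Phi(a(t_1,\dots,t_{n-1},0))
\]
has a nonzero limit when $t_1-t_2,\dots,t_{n-2}-t_{n-1}$ and $t_{n-1}$ all tend
to $+\infty$.
\end{lem}

\begin{proof}
Now $\nu=(n-1,\dots,1,0)$. Let
$\mathbf P_1=\mathbf M_1\mathbf A_1\mathbf N_1\supset\mathbf P_0$ be the parabolic
subgroup with $\mathbf A_1=\{a(t)\mid t_n=0\}$. We induce in stages. Since
$\nu_n=0$, the representation induced to $\mathbf M_1$ is a unitary principal
series, hence a finite sum of irreducible tempered representations. For one of
them, say $\sigma_1$, the module $\Aq$ is a quotient of
$I=\Ind_{\mathbf P_1}^{\Go}(\sigma_1\otimes e^\nu)$. As $\nu$ is strictly dominant
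on $\mathbf A_1$, it is the Langlands quotient $I/\ker\mathcal A$, where
$\mathcal A$ is the standard intertwining operator
(see \cite[Theorem 7.24]{Kn86}).

Langlands' lemma \cite[Lemma 7.23]{Kn86} states that, for $\Ko$-finite vectors $F$
of $I$ and $F'$ of the dual induced representation,
$a^{\rho-\nu}\ip{aF}{F'}$ tends to $\ip{(\mathcal AF)(1)}{F'(1)}$, when
$a\in\mathbf A_1$ goes to infinity as in the statement. Take $F'\neq0$
annihilating $\ker\mathcal A$. After a translation by $\Ko$, we have
$F'(1)\neq0$. The values $(\mathcal AF)(1)$ span a nonzero submodule of the
Harish-Chandra module of $\sigma_1$, hence all of it. So the limit is nonzero for
some $F$. Finally, $\rho_i-\nu_i=k$ by \eqref{eq:rho}.
\end{proof}

\begin{thm}\label{thm:main}
Let $D$ be a flag domain of type $(k,n,n)$, with $k\geq1$ and $n\geq2$, and let
$\lambda$ be dominant. Then:
\begin{enumerate}
\item There are no closed $\Go$-invariant subspaces
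$\mathcal W_2\subset\mathcal W_1\subset\mathcal N$ such that
$\mathcal W_1/\mathcal W_2$ is admissible with Harish-Chandra module $\Aq$.
\item For every $j$, all forms in $\mathcal S^j$ are $\bar\partial$-exact,
although $H^s(D,\mathcal L_\lambda)\neq0$.
\end{enumerate}
In particular, both questions \textup{(I)} and \textup{(II)} have a negative
answer.
\end{thm}

\begin{proof}
(1) Assume that $\mathcal Q=\mathcal W_1/\mathcal W_2$ is such a subquotient. By
Lemma~\ref{lem:lift} and \eqref{eq:kostant}, we can regard $\mathcal N$ as a
closed invariant subspace of $\HH^{\oplus d}$ on which $\Omega$ is a scalar.

The smooth vectors of a given $\Ko$-type in $\mathcal W_1$ have a dense image in
the corresponding isotypic component of $\mathcal Q$, which is finite dimensional.
Hence every $\Ko$-finite vector of $\mathcal Q$ lifts to a smooth vector of
$\mathcal W_1$. The antidual of $\mathcal Q$ is
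$\mathcal W_2^\perp/\mathcal W_1^\perp$, where the orthogonals are taken for the
invariant form of $\HH^{\oplus d}$. For the same reason, its $\Ko$-finite vectors
lift to smooth vectors of $\mathcal W_2^\perp$.

The $\Ko$-finite coefficients of an admissible representation depend only on its
Harish-Chandra module. So the function $\Phi$ of Lemma~\ref{lem:lang} has the form
\[
\Phi(g)={\sum}_{i=1}^d\ip{g\omega_i}{\eta_i},\qquad\omega_i,\eta_i\in\HH^\infty,
\]
with all $\omega_i$ in an eigenspace of $\Omega$. By Theorem~\ref{thm:van}, the
iterated limit \eqref{eq:van} for $\Phi$ exists and is zero. Since it exists, it
also equals the nonzero limit of Lemma~\ref{lem:lang}. This is a contradiction.

(2) Dolbeault cohomology can be computed by currents. By Theorem~\ref{thm:wong}
we only need to consider $j=s$. Since $\bar\partial$ has closed range, Serre
duality shows that a closed current is exact if and only if it annihilates all
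$\bar\partial$-closed compactly supported smooth forms of the dual type. Hence the
exact forms make up a closed invariant subspace $\mathcal E$ of $\mathcal S^s$.

The quotient $\mathcal S^s/\mathcal E$ injects equivariantly into
$H^s(D,\mathcal L_\lambda)$, and is therefore admissible. Its $\Ko$-finite vectors
lift to smooth vectors, on which the map to cohomology commutes with
$\mathfrak g$. They form a submodule of the irreducible module $\Aq$. By (1) this
submodule is zero, and so $\mathcal E=\mathcal S^s$.
\end{proof}

\begin{exam}
For $k=1$, the domain
\[
D=\{[z]\in\mathbb{CP}^{2n+1}\mid(z,z)=0,\ (z,\bar z)>0\}
=\SO_0(n+2,n)/(\SO(2)\times\SO_0(n,n))
\]
is an indefinite K\"ahler symmetric space, with $s=n$. The bundles
$\mathcal L_\lambda$ with $\lambda$ dominant are the $\mathcal O(-m)$, for
$m\geq2n$. When $n=2$, it is the domain
$\mathbf{SU}(2,2)/\mathbf S(\mathbf U(1,1)\times\mathbf U(1,1))$ of the planes of
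signature $(1,1)$ in $\CC^{2,2}$. Thus, for $m\geq4$, no nonzero class of
$H^2(D,\mathcal O(-m))$ contains a square integrable harmonic form.
\end{exam}

\subsection{The case \texorpdfstring{$p>q$}{p>q}}
The groups $\Go$ and $\Lo$ have the same real rank, so the construction of
\cite{BKZ92} applies. We use it in the following form. There is a linear map
$\Theta$, from the space of $\sigma$ to the fiber at the base point of the bundle
of $\mathcal L_\lambda$-valued $(0,s)$-forms, such that
\begin{equation}\label{eq:bkz}
\omega_F(g)=\int_{\Ko\cap\Lo}l\cdot\Theta(F(gl))\,dl
\end{equation}
is a harmonic form for every smooth vector $F$ of
$\Ind_{\mathbf P_0}^{\Go}(\sigma\otimes e^\nu)$. The equivariant map
$F\mapsto[\omega_F]$ is not zero. By Theorem~\ref{thm:wong}, its image then
contains all $\Ko$-finite classes.

\begin{thm}\label{thm:pos}
Let $D$ be a flag domain of type $(k,p,q)$, with $p>q$, and let $\lambda$ be
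dominant. Then all the forms \eqref{eq:bkz} are square integrable.
\end{thm}

\begin{proof}
Let $\mathbf a(g)$ be the $\Ao$-component of $g\in\Ko\Ao\mathbf N_0$. There is a
constant $C_F$ with $|F(g)|\leq C_F\,\mathbf a(g)^{-\rho-\nu}$. By \eqref{eq:rho},
\[
\rho_i+\nu_i=(p+k-1)+\beta_i,\qquad\beta_i=q+1-2i,
\]
and $\beta$ is the sum of the positive roots of $\mathbf{GL}(q,\R)$. With
$b_0=(w_1+v_1)\wedge\dots\wedge(w_q+v_q)$ we get
\[
\mathbf a(g)^{-\rho-\nu}=\ip{gb_0}{\zeta}^{1-p-k}\,\mathbf a(g)^{-\beta}.
\]
The subgroup $\SO(q)$ of $\Ko\cap\Lo$, which rotates the $v_i$ and the $w_i$
simultaneously, fixes $b_0$. It is a maximal compact subgroup of the factor
$\mathbf{GL}^+(q,\R)$ of the stabilizer of $\R b_0$. The Poisson kernel of this
factor has mean one, i.e.\ $\int_{\SO(q)}\mathbf a(gl)^{-\beta}dl=1$. Hence
\[
\int_{\Ko\cap\Lo}|F(gl)|\,dl\leq C_F\int_{\Ko\cap\Lo}\ip{glb_0}{\zeta}^{1-p-k}dl .
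\]
Take $g\in\Ko\exp\mathfrak s_0$ and $x=go$. By parts (3) and (1) of
Lemma~\ref{lem:st}, $\ip{glb_0}{\xi_x}=1$ and $\ip{glb_0}{\zeta}=\Delta(x)$. So the
auxiliary norm of $\omega_F$ is bounded by a multiple of $\psi=\Delta^{1-p-k}$.
Lemma~\ref{lem:st}(2) and $q$ applications of \eqref{eq:row} give
\begin{equation}\label{eq:psi}
\int_M\psi^2dx=C\int\Delta(Z)^{1-p-r}dZ=C\,\gamma_p\gamma_{p-1}\cdots\gamma_{p-q+1},
\end{equation}
which is finite because $p-q+1\geq2$.
\end{proof}

\begin{cor}
Let $D$ be a flag domain of type $(k,p,q)$, and let $\lambda$ be dominant. Then
question \textup{(I)} has a positive answer if and only if $p>q$.\qed
\end{cor}

\begin{rmk}
By \eqref{eq:rho}, we have $p=q$ exactly when $\nu$ is orthogonal to a restricted
root of $\Go$. In this case \eqref{eq:psi} diverges only through the logarithmic
divergence of $\gamma_1$. Theorem~\ref{thm:main} shows that square integrability
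cannot be restored by choosing other harmonic representatives, or by making the
line bundle more negative. For $p>q$ we make no claim about question (II).
\end{rmk}

\end{document}
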